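\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\oPf}{\Pf^{\mathrm{odd}}}
\newcommand{\TPf}{\mathrm{TPf}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Odd Pfaffians and collapsing collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cibotaru and Moroianu proved a Chern-Gauss-Bonnet formula for incomplete edge
metrics and their second-order perturbations, with a boundary term built from
the Pfaffian of the base and the odd Pfaffian of the fibers. We give a short
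derivation of it from the Gauss-Bonnet formula for closed manifolds. A thin
collar is bent into a cylinder. After rescaling, this collar is a fibration with
collapsing fibers, so its Pfaffian splits in the limit, and the odd Pfaffian
appears as the total curvature of a warped product. The argument treats model
metrics and their perturbations at once, and uses neither transgression forms
nor Ehresmann connections. It also yields the formula for manifolds with fibered
boundary. The formula for first-order perturbations of edge metrics is recovered
as a consequence.
\end{abstract}
\maketitle

\section{Introduction}

When a Riemannian metric degenerates at the boundary of a compact manifold, the
integral of its Pfaffian need not give the Euler characteristic. Cibotaru and
Moroianu \cite{CM} computed the defect for \emph{incomplete edge metrics} and
for \emph{fibered boundary metrics}, in terms of a curvature polynomial which
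they named the odd Pfaffian. The purpose of this note is to prove their formulas
in a simpler way. Besides textbook expressions for the curvature tensor, the
proof needs only the Gauss-Bonnet theorem for closed manifolds.

\subsection*{Double forms and the odd Pfaffian}
Double forms are sections of $\Lambda^*T^*X\otimes\Lambda^*T^*X$, multiplied by
wedging in each factor. Those of bi-degrees $(l,l)$, $l\geq0$, form a
commutative algebra. A metric $g$ is a double form of bi-degree $(1,1)$, and its
curvature $R^g$ is one of bi-degree $(2,2)$, normalized so that
$R^g=\frac12g\wedge g$ on the unit sphere. In coordinates, with
$dz=dz^1\wedge\dots\wedge dz^{\dim X}$, the Berezin integral of a double form of
top bi-degree is
\begin{equation}\label{berezin}
\cB_g(c\,dz\otimes dz):=\frac{c}{\sqrt{\det g}}\,|dz|.
\end{equation}
We regard it as a density, so that no orientations are needed. The Pfaffian is
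$\Pf(g):=\frac1{k!}\cB_g((R^g)^k)$ in dimension $2k$, and $\Pf(g):=0$ in odd
dimensions. It does not change when $g$ is multiplied by a constant. The
Gauss-Bonnet theorem \cite{AW,Ch} states that
\begin{equation}\label{GB}
(2\pi)^k\chi(X)=\int_X\Pf(g)
\end{equation}
on every closed Riemannian manifold $(X^{2k},g)$. (The non-orientable case
follows by passing to the double cover.)

\begin{defi}
For a Riemannian metric $h$ in dimension $2m-1$, set
\begin{align*}
\Theta_h(s):=\frac1{(m-1)!}\,
\cB_h\Big(h\wedge\big(R^h-\tfrac{s^2}2h\wedge h\big)^{m-1}\Big),&&
\oPf(h):=\int_0^1\Theta_h(s)\,ds.
\end{align*}
\end{defi}
By the binomial formula and the identity $(2l-1)!!/(2l+1)!=1/(2^l\,l!\,(2l+1))$,
where $(-1)!!=1$,
\[
\oPf(h)=\sum_{j=0}^{m-1}(-1)^{m-1-j}\frac{(2m-2j-3)!!}{j!\,(2m-2j-1)!}\,
\cB_h\big((R^h)^j\wedge h^{2m-2j-1}\big).
\]
This is the odd Pfaffian as normalized in \cite[Corollary 4.7 and Remark
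4.8]{CM}; on a circle it is the length element. The expression displayed in
\cite[Definition 1.1]{CM} has the opposite overall sign. A punctured round
$2$-sphere shows that the sign above is the one required in Theorem \ref{Tedge}.

\subsection*{Edge singularities}
Throughout, $M^{2k}$ is a compact manifold whose boundary $N$ is the total space
of a fibration $\pi:N\to B$ with fiber $F$, and $g^B$ is a metric on the closed
manifold $B$. We take $B$ connected; otherwise the boundary terms below are
summed over its components. Consider a metric on the interior of $M$ which, in a
collar $[0,r_0)\times N$, has the form
\begin{equation}\label{edge}
g=dr^2+\pi^*g^B+r^2\kappa.
\end{equation}
Here $\kappa$ is any symmetric $2$-tensor on the collar, smooth down to $r=0$,
whose restriction $g^V$ to the fibers of $\{0\}\times N\to B$ is positive
definite.

The \emph{model edge metrics} $dr^2\oplus r^2g^V(r)\oplus\pi^*g^B$ of \cite{CM},
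where the splitting comes from an Ehresmann connection, are of this type. Let
$\varphi$ be the endomorphism which multiplies vertical vectors by $r$ and fixes
$\partial_r$ and the horizontal vectors. A \emph{perturbation of order $j$} of a
model metric \cite[Definition 7.6]{CM} is obtained by adding a term
$r^j\alpha(\varphi\,\cdot,\varphi\,\cdot)$, with $\alpha$ symmetric and smooth
down to $r=0$. For $j=2$ the result is again of type \eqref{edge}, with the same
$g^V$, because $\varphi$ kills vertical vectors at $r=0$. Thus the next statement
contains the main theorem of \cite{CM}, both for model metrics (Theorem 1.2
there) and for second-order perturbations (Theorem 7.10(b) there).

\begin{theorem}\label{Tedge}
Let $g$ be as in \eqref{edge}. Then $\Pf(g)$ extends smoothly to $M$.
\begin{itemize}
\item[(a)] If $\dim B$ is odd,
\[(2\pi)^k\chi(M)=\int_M\Pf(g).\]
\item[(b)] If $\dim B$ is even,
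\[(2\pi)^k\chi(M)=\int_M\Pf(g)
-\int_B\left(\Pf(g^B)\int_{N/B}\oPf(g^V)\right).\]
\end{itemize}
\end{theorem}

The proof rests on the substitution $r=\eps t$, which turns $g$ on the region
$\{\eps\leq r\leq2\eps\}$ into $\pi^*g^B+\eps^2(dt^2+t^2\kappa)$. The radial
direction now collapses together with the fibers. For any metric of the form
``pull-back plus $\eps^2$ times a smooth tensor'', the Pfaffian tends to the
product of the Pfaffians of the base and of the fibers (Proposition
\ref{Pcollapse}). This form is preserved when we bend the cone $dt^2+t^2\kappa$
into a cylinder, and after bending, Gauss-Bonnet holds with no boundary term.

\subsection*{Manifolds with fibered boundaries}
Now let the interior of $M$ have the end $(r_0,\infty)\times N$, with boundary
defining function $u=1/r$ and with metric
\begin{align}\label{fibered}
g=dr^2+r^2\pi^*g^B+\kappa,&&
\kappa=\kappa_2(u)+\kappa_1(u)\cdot\frac{dr}r+\kappa_0(u)\frac{dr^2}{r^2}.
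\end{align}
Each $\kappa_j(u)$ is a symmetric $j$-tensor on $N$, smooth down to $u=0$, and
the restriction $g^V$ of $\kappa_2(0)$ to the fibers is positive definite. The
model metrics $dr^2\oplus g^V\oplus r^2\pi^*g^B$ are of this type. So are their
second-order perturbations \cite[Definition 8.3]{CM}, which add a smooth
symmetric expression in $dr/r$, horizontal covectors, and $u$ times vertical
covectors. We therefore recover \cite[Theorem 1.3 and Corollary 8.6]{CM}:

\begin{theorem}\label{Tfibered}
Let $g$ be as in \eqref{fibered}. Then $\Pf(g)$ extends smoothly to $M$.
\begin{itemize}
\item[(a)] If $\dim B$ is even,
\[(2\pi)^k\chi(M)=\int_M\Pf(g).\]
\item[(b)] If $\dim B$ is odd and $f=\dim F$,
\[(2\pi)^k\chi(M)=\int_M\Pf(g)+(2\pi)^{f/2}\chi(F)\int_B\oPf(g^B).\]
\end{itemize}
\end{theorem}

\subsection*{First-order perturbations}
Given two metric connections on an oriented Euclidean bundle of even rank, let
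$\TPf(\nabla^0,\nabla^1)$ be the Chern-Weil transgression form of the segment
joining them. It commutes with pull-backs and satisfies
$d\,\TPf(\nabla^0,\nabla^1)=\Pf(\nabla^1)-\Pf(\nabla^0)$. This form enters only
in the following complement, which is \cite[Theorems 1.4 and 1.5]{CM}. We deduce
it from Theorem \ref{Tedge} in the last section.

\begin{theorem}\label{Tfirst}
Let $M$ be oriented, and let $\tilde g$ be a first-order perturbation of a model
edge metric $g$. Then $\varphi\nabla^g\varphi^{-1}$ and
$\varphi\nabla^{\tilde g}\varphi^{-1}$ extend smoothly to $r=0$. Their
restrictions $\nabla^0$ and $\nabla^1$ to $N$ coincide if the perturbation is of
second order, and in general
\[
(2\pi)^k\chi(M)=\int_M\Pf(\tilde g)
-\int_B\left(\Pf(g^B)\int_{N/B}\oPf(g^V)\right)
-\int_N\TPf(\nabla^0,\nabla^1),
\]
the middle term being zero when $\dim B$ is odd.
\end{theorem}

\subsection*{Historical notes}
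The proof in \cite{CM} starts from the Gauss-Bonnet formula with boundary term,
rewritten with double forms. The limit of that term is found by decomposing the
curvature of a Riemannian submersion into horizontal, mixed and vertical parts.
Perturbations require a second argument, which extends the rescaled Levi-Civita
connections to the boundary and compares transgression forms. None of these steps
occurs in our proofs of Theorems \ref{Tedge} and \ref{Tfibered}. We keep from
\cite{CM} the language of double forms, the doubling of product-type metrics, and
the integral in $s$ defining $\oPf$, which appears in Section 3 there with the
second fundamental form in place of $h$. Special cases were treated by Rosenberg
\cite{Ro}, Albin \cite{A}, Dai and Wei \cite{DW}, Atiyah and LeBrun \cite{AL},
and Marcone \cite{Ma}.

The separate ingredients of our argument have precedents. Changing the warping
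function of a cone in order to compute a curvature integral is an old device; see
for instance Fursaev and Solodukhin \cite{FS}. Adiabatic limits are described in
\cite[Chapter 10]{BGV}. Their link with conical singularities goes back to
Cheeger \cite{Che}, and they are applied to the boundary slices in \cite{DW} and
\cite{CM}. The closest relative of Proposition \ref{Pcollapse} is due to Alesker
\cite{Al}, who found the limits of the intrinsic volumes when the fibers of a
fixed Riemannian submersion are shrunk, using the same coordinate formula for the
curvature and the same block inversion. What we add is that the collapsing
tensor may be arbitrary, and that in this generality a single limit, taken on a
bent collar, gives the singular Gauss-Bonnet formulas together with their
second-order perturbations.

\section{The Pfaffian of a collapsing fibration}

Let $p:X^{2k}\to Y^n$ be a fibration of compact manifolds, possibly with
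boundary, and let $q$ be a metric on $Y$. Let $\gamma_\eps$ be a family of
symmetric $2$-tensors on $X$, smooth in $\eps$ down to $\eps=0$. Assume that the
restriction $\gamma^V$ of $\gamma_0$ to the fibers is positive definite.

\begin{prop}\label{Pcollapse}
For small $\eps>0$, the tensor $G_\eps:=p^*q+\eps^2\gamma_\eps$ is a Riemannian
metric. The family $\Pf(G_\eps)$ extends smoothly to $\eps=0$, where it equals
the product $\Pf(q)\,\Pf(\gamma^V)$ of a density on the base and a density along
the fibers.
\end{prop}

\begin{proof}
Take coordinates $y^\mu$ on $Y$ and $x^i$ along the fibers. Capital indices run
over both kinds, and repeated indices are summed. We drop the subscript $\eps$,
and write $O(\eps^l)$ for $\eps^l$ times a smooth function of $(\eps,y,x)$.

The vertical block of $G$ is $\eps^2(\gamma_{ij})$ and the mixed blocks are
$O(\eps^2)$, so the Schur complement of the vertical block is $q+O(\eps^2)$.
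Hence $G$ is positive definite for small $\eps>0$. With
$(\gamma^{ij}):=(\gamma_{ij})^{-1}$, the block formulas for the determinant and
the inverse give
\begin{gather}
\sqrt{\det G}=\eps^{2k-n}\Big(\sqrt{\det q}\,\sqrt{\det(\gamma_{ij})}
+O(\eps^2)\Big),\label{det}\\
G^{\mu\nu}=q^{\mu\nu}+O(\eps^2),\qquad G^{\mu i}=O(1),\qquad
G^{ij}=\eps^{-2}\gamma^{ij}+O(1).\label{inv}
\end{gather}
The curvature of any metric $G$ is given by \cite[\S92]{LL}
\begin{equation}\label{curv}
\begin{split}
R_{IJKL}={}&\tfrac12\big(\partial_J\partial_KG_{IL}+\partial_I\partial_LG_{JK}
-\partial_I\partial_KG_{JL}-\partial_J\partial_LG_{IK}\big)\\
&+G^{PQ}\big(\Gamma_{JK,P}\Gamma_{IL,Q}-\Gamma_{JL,P}\Gamma_{IK,Q}\big),
\end{split}
\end{equation}
where $\Gamma_{JK,P}=\frac12(\partial_JG_{KP}+\partial_KG_{JP}-\partial_PG_{JK})$.
Both $\Gamma$ and the first line of \eqref{curv} are linear in $G$. In particular
$\Gamma=\Gamma'+\eps^2\Gamma''$, where $\Gamma'$ comes from $p^*q$ and $\Gamma''$
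from $\gamma$. Since $\Gamma'$ vanishes as soon as one of its indices is vertical,
\[
G^{PQ}\Gamma_{JK,P}\Gamma_{IL,Q}
=G^{\mu\nu}\Gamma'_{JK,\mu}\Gamma'_{IL,\nu}
+\eps^2G^{\mu Q}\big(\Gamma'_{JK,\mu}\Gamma''_{IL,Q}
+\Gamma''_{JK,Q}\Gamma'_{IL,\mu}\big)
+\eps^4G^{PQ}\Gamma''_{JK,P}\Gamma''_{IL,Q}.
\]
By \eqref{inv}, the three terms on the right are, in order,
\[
q^{\mu\nu}\Gamma'_{JK,\mu}\Gamma'_{IL,\nu}+O(\eps^2),\qquad O(\eps^2),\qquad
\eps^2\gamma^{ij}\Gamma''_{JK,i}\Gamma''_{IL,j}+O(\eps^4).
\]
The first two vanish identically when $I,J,K,L$ are vertical. Comparing with
\eqref{curv} for the metrics $q$ and $\gamma^V$, we obtain
\[
R^G=p^*R^q+\eps^2S,
\]
where $S$ is smooth down to $\eps=0$, and at $\eps=0$ its restriction to each
fiber is $R^{\gamma^V}$.

Since $(R^q)^l=0$ for $2l>n$, the binomial formula gives
\[
\Pf(G)=\sum_{2l\leq n}\eps^{2k-2l}\,
\cB_G\left(\frac{(p^*R^q)^l}{l!}\wedge\frac{S^{k-l}}{(k-l)!}\right).
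\]
By \eqref{berezin} and \eqref{det}, the $l$-th term is $O(\eps^{n-2l})$. So
$\Pf(G)$ is smooth down to $\eps=0$, and it vanishes there if $n$ is odd. If $n$
is even, only the term $2l=n$ remains. In that term $(p^*R^q)^l$ is a multiple of
$dy\otimes dy$, where $dy=dy^1\wedge\dots\wedge dy^n$, so only the restriction of
$S$ to the fibers contributes. By \eqref{det}, the result is
$\Pf(q)\,\Pf(\gamma^V)$.
\end{proof}

\section{Cones and cylinders}

Let $\psi:[1,2]\to[1,2]$ be smooth. The metric $dt^2+\psi(t)^2h$ is conical where
$\psi(t)=t$ and cylindrical where $\psi$ is constant. The next lemma shows that
the odd Pfaffian is the total curvature spent in passing from one shape to the
other.

\begin{lem}\label{Lwarp}
If $h$ is a metric in dimension $2m-1$, then
\[
\Pf(dt^2+\psi^2h)=-\psi''(t)\,\Theta_h(\psi'(t))\,|dt|.
\]
In particular, this density vanishes for $\psi(t)\equiv t$. Its integral in $t$
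equals $-\oPf(h)$ if $\psi'(1)=0$ and $\psi'(2)=1$, and equals $\oPf(h)$ if
$\psi'(1)=1$ and $\psi'(2)=0$.
\end{lem}

\begin{proof}
The curvature of a warped product \cite[Chapter 7]{ON}, written as a double form,
is
\[
R=\psi^2\big(R^h-\tfrac12\psi'^2\,h\wedge h\big)-\psi\psi''\,(dt\otimes dt)\wedge h.
\]
In $R^m$ the last summand must be chosen exactly once. Hence
\[
\frac{R^m}{m!}=-\frac{\psi^{2m-1}\psi''}{(m-1)!}\,(dt\otimes dt)\wedge h\wedge
\big(R^h-\tfrac12\psi'^2\,h\wedge h\big)^{m-1}.
\]
The Berezin integral divides by $\psi^{2m-1}\sqrt{\det h}$, which proves the
formula. To integrate it, substitute $s=\psi'(t)$.
\end{proof}

\begin{rem}\label{Rdouble}
Formula \eqref{GB} also holds for a compact manifold $X^{2k}$ whose metric is a
product near the boundary. Indeed, the metric extends smoothly to the double of
$X$, whose Euler characteristic is $2\chi(X)-\chi(\partial X)=2\chi(X)$ because
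$\partial X$ is closed and odd-dimensional.
\end{rem}

\section{Edge manifolds}\label{Sedge}

\begin{proof}[Proof of Theorem \ref{Tedge}]
Let $X=[1,2]\times N$ and let $p:X\to B$ be the projection. For a smooth function
$\psi:[1,2]\to[1,2]$ and small $\eps\geq0$, set
\begin{align}\label{bend}
\rho_\eps(t,z):=(\eps\psi(t),z),&&
G_\eps:=p^*g^B+\eps^2\big(dt^2+\psi^2\rho_\eps^*\kappa\big).
\end{align}
The tensor in parentheses is smooth down to $\eps=0$, where it restricts to
$dt^2+\psi^2g^V$ on the fibers $[1,2]\times F$ of $p$. By Proposition
\ref{Pcollapse}, $G_\eps$ is a metric for small $\eps>0$, and $\Pf(G_\eps)$ is
smooth down to $\eps=0$, with
\begin{equation}\label{limit}
\Pf(G_\eps)\big|_{\eps=0}=\Pf(g^B)\,\Pf(dt^2+\psi^2g^V).
\end{equation}
Identify $X$ with $\{\eps\leq r\leq2\eps\}$ by $r=\eps t$. Then $G_\eps=g$ over
any interval where $\psi(t)=t$, and $G_\eps$ is a product metric over any interval
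where $\psi$ is constant.

First take $\psi(t)\equiv t$. In local coordinates $z$ on $N$, write
$\Pf(g)=a(r,z)\,|dr\,dz|$, so that $\Pf(G_\eps)=\eps\,a(\eps t,z)\,|dt\,dz|$. By
Lemma \ref{Lwarp}, the limit \eqref{limit} is zero. Setting $t=1$, we see that
$r\,a(r,z)$ is smooth down to $r=0$ and vanishes there. Thus $a$ is smooth, and
$\Pf(g)$ extends smoothly to $M$.

Next take $\psi$ constant near $t=1$ and equal to $t$ near $t=2$. The manifold
$M_\eps:=M\setminus\{r<\eps\}$ is diffeomorphic to $M$. The metrics $g$ on
$M_{2\eps}$ and $G_\eps$ on $X$ fit together into a smooth metric on $M_\eps$,
which is a product near the boundary. By Remark \ref{Rdouble},
\[
(2\pi)^k\chi(M)=\int_{M_{2\eps}}\Pf(g)+\int_X\Pf(G_\eps).
\]
Let $\eps\to0$. The first integral tends to $\int_M\Pf(g)$. By \eqref{limit}, the
second tends to zero if $\dim B$ is odd. If $\dim B$ is even, by \eqref{limit} and
Lemma \ref{Lwarp} it tends to
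$-\int_B\big(\Pf(g^B)\int_{N/B}\oPf(g^V)\big)$.
\end{proof}

\begin{example}
Suppose that the fibers are circles of length $2\pi\beta$, and let $\hat M$ be
obtained by collapsing each of them to a point. Then
$\chi(\hat M)=\chi(M)+\chi(B)$, and Theorem \ref{Tedge} becomes
\[
(2\pi)^{-k}\int_M\Pf(g)=\chi(\hat M)-(1-\beta)\chi(B).
\]
For $k=2$ this agrees with the formula of \cite{AL} for edge-cone metrics.
\end{example}

\section{Manifolds with fibered boundary}

The same construction applies here, except that the radial direction joins the
base instead of the fibers, and the cylinder is attached at the wide end of the
cone. This accounts for both the position and the sign of the odd Pfaffian.

\begin{proof}[Proof of Theorem \ref{Tfibered}]
Let $p:X=[1,2]\times N\to[1,2]\times B$ be the projection, and set
\begin{align*}
\rho_\eps(t,z):=(\psi(t)/\eps,z),&&
G_\eps:=p^*(dt^2+\psi^2g^B)+\eps^2\rho_\eps^*\kappa.
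\end{align*}
Since $\rho_\eps^*u=\eps/\psi$ and $\rho_\eps^*(dr/r)=d\psi/\psi$, the family
$\rho_\eps^*\kappa$ extends smoothly to $\eps=0$, where it restricts to $g^V$ on
the fibers of $p$. By Proposition \ref{Pcollapse}, $\Pf(G_\eps)$ is smooth down to
$\eps=0$, with value $\Pf(dt^2+\psi^2g^B)\,\Pf(g^V)$ there. Identify $X$ with
$\{1/\eps\leq r\leq2/\eps\}$ by $r=t/\eps$. Then $\eps^{-2}G_\eps$ equals $g$
where $\psi(t)=t$, and is a product metric where $\psi$ is constant.

First take $\psi(t)\equiv t$, and write $\Pf(g)=a(u,z)\,|du\,dz|$. Then
$\Pf(G_\eps)=\eps t^{-2}a(\eps/t,z)\,|dt\,dz|$ vanishes at $\eps=0$ by Lemma
\ref{Lwarp}, so $a$ is smooth down to $u=0$ as before.

Next take $\psi$ equal to $t$ near $t=1$ and constant near $t=2$. Gluing
$(X,\eps^{-2}G_\eps)$ to the compact region $\{r\leq1/\eps\}$ and using Remark
\ref{Rdouble}, we get
\[
(2\pi)^k\chi(M)=\int_{\{r\leq1/\eps\}}\Pf(g)+\int_X\Pf(G_\eps).
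\]
As $\eps\to0$, the last integral tends to zero if $\dim B$ is even. If $\dim B$ is
odd, it tends to $(2\pi)^{f/2}\chi(F)\int_B\oPf(g^B)$, by \eqref{GB} on the fibers
and Lemma \ref{Lwarp} on the base.
\end{proof}

\section{Edge manifolds: first-order perturbations}

\begin{proof}[Proof of Theorem \ref{Tfirst}]
Use coordinates $(r,y,x)$ adapted to $\pi$, with Greek indices for $(r,y)$ and
with $i,j$ for $x$. Now $O(r^l)$ means $r^l$ times a smooth function. Put
$w_\mu=1$, $w_i=r$ and $E_I=\partial_I/w_I$. The vectors $\varphi E_I$ form a
smooth frame down to $r=0$, and the matrix $H_{IJ}:=\tilde g(E_I,E_J)$ is smooth
and invertible there. So $\varphi\nabla^{\tilde g}\varphi^{-1}$ extends smoothly
provided that the following functions do (no summation):
\begin{equation}\label{koszul}
2\tilde g\big(\nabla^{\tilde g}_{\partial_K}E_I,E_J\big)
=\partial_KH_{IJ}
+\frac{\partial_I\tilde g_{JK}-\partial_J\tilde g_{IK}}{w_Iw_J}
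+H_{IJ}\,\partial_K\log\frac{w_J}{w_I}.
\end{equation}
This identity is the formula for the Christoffel symbols, written in the frame
$E_I$. From $\tilde g=g+r\alpha(\varphi\,\cdot,\varphi\,\cdot)$ we read off
$\tilde g_{iK}=O(r^2)$ and $\partial_i\tilde g_{\mu\nu}=O(r)$. Hence the numerator
in \eqref{koszul} is $O(r^2)$ when both $I$ and $J$ are vertical, and $O(r)$ when
exactly one of them is. The last term occurs only in the latter case, and then
$H_{IJ}=O(r)$. Thus \eqref{koszul} is smooth. Taking $\alpha=0$ gives the same
conclusion for $g$.

The right-hand side of \eqref{koszul} is linear in $\tilde g$. A second-order
perturbation has components $O(r^2w_Iw_J)$, and each operator $\partial_K$ or $E_I$
costs at most one power of $r$. It therefore changes \eqref{koszul} by $O(r)$, so
$\nabla^1=\nabla^0$ in that case.

Extend $\varphi$ to $M$ so that it is invertible in the interior, by replacing $r$
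with a positive function equal to $1$ outside the collar. The metrics
$g^\varphi:=g(\varphi^{-1}\cdot,\varphi^{-1}\cdot)$ and $\tilde g^\varphi$ are
smooth on $M$ and agree along $N$. Let $A$ be the positive $g^\varphi$-symmetric
endomorphism such that $\tilde g^\varphi(A\,\cdot,A\,\cdot)=g^\varphi$. It is
smooth, and it is the identity along $N$. The connections
$\varphi\nabla^g\varphi^{-1}$ and $A^{-1}\varphi\nabla^{\tilde g}\varphi^{-1}A$
preserve $g^\varphi$, have Pfaffians $\Pf(g)$ and $\Pf(\tilde g)$, and restrict to
$\nabla^0$ and $\nabla^1$ on $N$. By Stokes' formula,
\[
\int_M\Pf(\tilde g)-\int_M\Pf(g)=\int_N\TPf(\nabla^0,\nabla^1).
\]
It remains to apply Theorem \ref{Tedge} to $g$.
\end{proof}

\begin{rem}
The proof in Section \ref{Sedge} tolerates an extra term $r\,dr\cdot\eta$ in
\eqref{edge}, where $\eta$ is a smooth $1$-form on the collar whose restriction to
the fibers vanishes at $r=0$. One adds $\psi\psi'\,dt\cdot\rho_\eps^*\eta$ inside
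the parentheses in \eqref{bend}, and \eqref{limit} is unchanged. This covers every
first-order perturbation for which $\alpha$ vanishes on pairs of horizontal vectors
at $r=0$, and in particular every first-order perturbation of a conical metric.
For such perturbations the last integral in Theorem \ref{Tfirst} is therefore zero.
\end{rem}

\end{document}
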